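\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\ACA}{\sys{ACA}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\sys{CA}_0}
\newcommand{\Reg}{\sys{Reg}}
\newcommand{\SReg}[1]{\Sigma^1_{#1}\text{-}\sys{Reg}}
\newcommand{\KLZ}{\sys{KLZ}}
\newcommand{\ZO}{\sys{Z}_2^\Omega}
\newcommand{\lreg}{(\lambda_{\mathrm{reg}})}
\newcommand{\rest}{{\upharpoonright}}

\title{Lebesgue regularity, comprehension, and Zermelo set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the strength of Lebesgue measurability in second and higher order arithmetic. A set is called regular if its inner and outer measures agree. We show that over $\ACA$ the regularity of the projective sets implies full comprehension and is equiconsistent with Zermelo set theory. Kreuzer's axiom that the Lebesgue measure exists on all subsets of the Cantor space has the same strength, once the measure is required to be regular and sets of reals are closed under projection.

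We also locate the jump in strength. The regularity of $\Sigma^1_2$ sets has exactly the $\Pi^1_1$ consequences of $\CA2$, while the regularity of $\Sigma^1_3$ sets proves the consistency of simple type theory.
\end{abstract}

\maketitle

This paper is about the axioms that are needed to measure sets of reals. Kreuzer \cite{Kre15} proved that the existence of a $\sigma$-additive Lebesgue measure on all subsets of $2^\Nat$, together with Feferman's $\mu$, is $\Pi^1_2$-conservative over $\ACA^\omega$. It is therefore no stronger than Peano arithmetic. In set theory with dependent choice, on the other hand, the measurability of all sets is equiconsistent with an inaccessible cardinal \cite{Sol70,She84}. Kreuzer's sets need not be closed under projection, and his measure need not be regular. We determine what measurability costs in arithmetic when projections and regularity are included.

Our main result is that \emph{over $\ACA$, the statement that every projective set has equal inner and outer measure implies full second order arithmetic and is equiconsistent with Zermelo set theory}. This statement asks only for open and closed approximations up to a given error. It does not assert that any measure exists as a number. We also show that it axiomatizes the second order part of Kreuzer's theory with regularity and projections. The passage from second order arithmetic to set theory takes place at $\Sigma^1_3$. The regularity of $\Sigma^1_2$ sets has the $\Pi^1_1$ consequences of $\CA2$, and that of $\Sigma^1_3$ sets proves the consistency of arithmetic of all finite orders.

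The closest earlier result is due to Aguilera, Kouptchinsky and Yokoyama \cite{AKY26}, who answered a question of Simpson on analytic sets. Over $\sys{ATR}_0$, the regularity of these sets is equivalent to $\Sigma^1_1$-induction, and the existence of their measures is equivalent to $\CA1$. So at the first level regularity is an induction principle. Our results show that from the second level on it is a set existence principle, and that the distinction between the two formulations disappears for the projective sets. At the other end, Dimitriou, Koepke and M\"ollerfeld \cite{DKM07} showed that second order arithmetic with a choice scheme and the classical regularity properties is equiconsistent with $\sys{ZFC}$; see also \cite{War05}. There comprehension and choice are assumed, whereas we assume neither. In $\sys{ZF}$, Truss \cite{Tru74} showed that the inaccessible can be avoided by giving up choice. Solovay showed that it can be avoided by giving up regularity; see \cite{Sac69}.

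The lower bounds use the filter from Raisonnier's proof \cite{Rai84} of Shelah's theorem. It is normally attached to an uncountable set of reals. The new point is to attach it to a \emph{single definable class of numbers}: if the filter is regular, then the class is a set. At the level $\Sigma^1_2$ we use dominating functions to remove one priority from a parity game. That fast-growing functions lower the complexity of definitions is an idea found in \cite{Sol78,Tar17}, and a related bounding principle is classified in \cite{ST26}. The upper bounds adapt the models of Solovay and Truss and the amoeba forcing of \cite{MS70}.

Section~\ref{sec:log} fixes the logical systems. Section~\ref{sec:meas} states the results and sketches the central argument. Section~\ref{sec:con} contains the measure theoretic lemmas, and Section~\ref{sec:mod} the lemmas on games and models. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:choice} treats countable choice.

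\section{Logical systems}\label{sec:log}

For subsystems of second order arithmetic we follow \cite{Sim09}. All formulas may contain parameters. The system $\sys Z_2$ has full comprehension and \emph{no} choice scheme. We write $\sys Z_\omega$ for the union of the systems of $n$-th order arithmetic, that is, for simple type theory with infinity. Recall that $\CA2$ proves $\Sigma^1_2$-choice \cite[VII.6]{Sim09}.

The system $\sys{RCA}_0^\omega$ of \cite{Koh05} is extensional arithmetic in all finite types with the recursor $R_0$, $\Sigma^0_1$-induction and $\sys{QF\text{-}AC}^{1,0}$. Adding the axiom
\[
(\exists^3)\colon\quad \exists E^3\,\forall F^2\,\big(E(F)=0\leftrightarrow\exists f^1\,F(f)=0\big)
\]
gives the system $\ZO$. It contains Feferman's $\mu$, and its sets of reals are closed under projection. It is conservative over $\sys Z_2$ \cite{Hun08}.

Let $\sys Z$ be Zermelo set theory, with the full separation scheme. Let $\KLZ$ be $\sys Z$ together with Kripke--Platek set theory and $V=L$. We use two published conservation results.

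\begin{theorem}[Mathias {\cite[\S5]{Mat01}}]\label{thm:mathias}
If $\sys Z$ is consistent, then so is $\KLZ$.
\end{theorem}

\begin{theorem}[Heinatsch--M\"ollerfeld \cite{HM10}]\label{thm:hm}
Every $\Pi^1_1$ theorem of $\CA2$ is provable in $\ACA$ plus the scheme of determinacy for games on $\Nat$ whose payoff is a finite Boolean combination of $\Sigma^0_2$ sets.
\end{theorem}

The system $\sys{ATR}_0$ interprets a set theory in which all sets are countable and well-founded relations have transitive collapses. Under this interpretation $\Sigma_k$ formulas become $\Sigma^1_{k+1}$ \cite[VII.3]{Sim09}. We move freely between the two languages. The following standard facts are available in $\CA1$; see \cite[VII.4]{Sim09} for the formalization of constructibility.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For each real $a$ and ordinal $\alpha$ the set $L_\alpha[a]$ exists. The class $L[a]$ has its canonical well-ordering, and ``$x\in L[a]$'' is $\Sigma^1_2$.
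\item\label{L2} (Shoenfield.) If $\psi$ is $\Pi^1_1$ with parameters in $L[a]$ and $\exists Y\psi(Y)$, then $\psi(Y)$ holds for some $Y\in L[a]$.
\item\label{L3} (G\"odel.) The condensation lemma holds, since its proof involves only set-sized structures. In particular, let $\gamma$ be infinite, and suppose that no function in $L$ maps $\gamma$ onto the ordinal $\kappa$. Then $L_\kappa$ contains every constructible subset of $L_\gamma$, and a witness for every $\Sigma_1$ statement about elements of $L_\gamma$ that is true in $L$.
\end{enumerate}

\section{Regular measures in arithmetic}\label{sec:meas}

We identify subsets of $\Nat$ with elements of $2^\Nat$, and $2^\Nat\times2^\Nat$ with $2^\Nat$ by interleaving. An \emph{open set} is coded by a set of strings, and a \emph{closed set} by a binary tree. In $\ACA$ the measure $m$ of open and closed sets exists, also for sequences of such sets.

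A \emph{class} is a collection of numbers or reals given by a formula. A class $A\subseteq2^\Nat$ is \emph{regular} if for every rational $\varepsilon>0$ there are a closed set $C$ and an open set $U$ with
\[
C\subseteq A\subseteq U\quad\text{and}\quad m(U)-m(C)<\varepsilon .
\]
It is \emph{measurable} if in addition the infimum of the measures of its open supersets exists as a real. These are the notions of \cite{AKY26}. The scheme $\SReg n$ says that every $\Sigma^1_n$ class is regular, and $\Reg$ is the union of these schemes.

In higher order arithmetic, sets of reals are given by characteristic functions of type~$2$. Kreuzer's axiom $(\lambda)$ says that there is a non-negative, $\sigma$-additive functional $\lambda$ on all subsets of $2^\Nat$ with $\lambda([s])=2^{-|s|}$ for each string $s$, whose value depends only on the set coded. The axiom $\lreg$ requires in addition that every set $X$ has, for every $\varepsilon>0$, an open superset $U$ with $\lambda(U)<\lambda(X)+\varepsilon$.

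\begin{theorem}\label{thm:ca}
For $n\ge1$, $\ACA+\SReg{n+2}$ proves $\CA n$. Hence $\ACA+\Reg$ proves $\sys Z_2$.
\end{theorem}

With full comprehension the infimum above exists. This gives the following.

\begin{corollary}
Over $\ACA$, the regularity of all projective classes is equivalent to their measurability.
\end{corollary}

\begin{theorem}\label{thm:z}
\leavevmode
\begin{enumerate}
\item\label{z1} $\ACA+\Reg$ and $\KLZ$ prove the same $\Pi^1_2$ sentences.
\item\label{z2} $\ZO+\lreg$ is a conservative extension of $\ACA+\Reg$.
\end{enumerate}
Consequently these theories are equiconsistent with Zermelo set theory.
\end{theorem}

\begin{theorem}\label{thm:levels}
\leavevmode
\begin{enumerate}
\item\label{l1} $\CA2+\SReg2$ is $\Pi^1_3$-conservative over $\CA2$.
\item\label{l2} $\ACA+\SReg2$ proves $\CA1$, and it has the same $\Pi^1_1$ theorems as $\CA2$.
\item\label{l3} $\ACA+\SReg3$ proves $\CA2$, the power set axiom in $L$, and the consistency of $\sys Z_\omega$.
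\end{enumerate}
\end{theorem}

For fixed $n\ge3$ these theorems place $\SReg n$ above $\sys Z_\omega$ and at most at $\sys Z$. We do not compute its exact strength.

\begin{proof}[Sketch of proof of Theorem~\ref{thm:ca}]
Let $D$ be a class of numbers.
\begin{enumerate}[label=\arabic*.]
\item Regularity shows that the finite initial segments of $D$ exist (Lemma~\ref{lem:fin}).
\item By a Fubini argument, every definable function is caught by a sequence of small finite sets (Lemma~\ref{lem:slalom}). This yields trees that contain all initial segments of $D$ and split as rarely as we wish (Lemma~\ref{lem:trees}).
\item Let $F$ be the class of all $b\subseteq\Nat$ such that some tree containing the initial segments of $D$ splits only at levels in $b$. By Step~2, $F$ meets every closed set of positive measure. Being regular, it contains a set and its complement (Lemma~\ref{lem:rapid}).
\item The intersection of the two corresponding trees does not split. So $D$ can be read off from it.\qedhere
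\end{enumerate}
\end{proof}

\section{Construction of slaloms and filters}\label{sec:con}

In this section we work in $\ACA$. The case $n=1$ of the first lemma is in \cite{AKY26}.

\begin{lemma}\label{lem:fin}
Assume $\SReg n$. For every $\Sigma^1_n$ formula $\varphi$ and every $l$, the set $\{i<l:\varphi(i)\}$ exists. Hence $\Sigma^1_n$-induction holds, and $\Sigma^1_n$ formulas are closed under bounded universal quantification.
\end{lemma}

\begin{proof}
Let $A$ be the union of the sets $[0^i1]$ with $i<l$ and $\varphi(i)$. Choose $C\subseteq A\subseteq U$ with $m(U)-m(C)<2^{-l}$. For $i<l$ the set $[0^i1]$ has measure at least $2^{-l}$. So $\varphi(i)$ holds if and only if $C$ meets $[0^i1]$, which is arithmetical. Induction follows. If $\varphi$ is $\exists Y\psi(i,Y)$, then $\Sigma^1_n$-induction shows that $\forall i<l\,\varphi(i)$ is equivalent to $\exists Z\,\forall i<l\,\psi(i,Z_i)$.
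\end{proof}

A class that is a union of small open sets need not be small for any obvious reason, because we have no code for the union and cannot apply compactness. The next lemma takes the place of countable subadditivity. We write $R^y=\{x:(x,y)\in R\}$.

\begin{lemma}\label{lem:fubini}
Let $R\subseteq2^\Nat\times2^\Nat$ be a regular class and $\eta>0$. Suppose that every closed subset of every $R^y$ has measure at most $\eta^2$. Let $A$ be a class such that $(x,y)\in R$ or $(y,x)\in R$ for all $x,y\in A$. Then $A$ is contained in an open set of measure at most $2\eta$.
\end{lemma}

\begin{proof}
Choose a closed $K$ and an open $W$ with $K\subseteq R\subseteq W$ and $m(W)-m(K)<\eta^2$. Let $K_l$ be the clopen approximation of $K$ determined by $l$ bits of each coordinate. The measure $m(K_l^y)$ depends only on $y\rest l$ and decreases with $l$, and its average is at least $m(K)$. So the strings $y\rest l$ with $m(K_l^y)\ge m(K)$ form an infinite tree. A path $y$ satisfies $m(K)\le m(K^y)\le\eta^2$.

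Hence the union $W'$ of $W$ and its reflection has measure less than $4\eta^2$. The set $V=\{y:m((W')^y)>2\eta\}$ is open. Markov's inequality for the clopen approximations of $W'$ gives $m(V)\le2\eta$. If $A\subseteq V$, we are done. Otherwise take $y\in A\setminus V$. Then $A\subseteq(W')^y$, and this open set has measure at most $2\eta$.
\end{proof}

A \emph{slalom} is a sequence $S$ of finite sets with $|S(k)|\le4^{k+3}$. We obtain slaloms from open covers by the device of Bartoszy\'nski \cite{Bar84} and Raisonnier--Stern \cite{RS85}. Fix pairwise disjoint sets $I_{k,j}\subseteq\Nat$ of size $k+5$, and let $E_{k,j}$ be the clopen set of reals that vanish on $I_{k,j}$. These sets are independent. So if a closed set $C$ misses $E_{k,j}$ for all $k<l$ and all $j$ in a finite set $J_k$, then
\begin{equation}\label{eq:ind}
m(C)\le\exp\Big(-\sum_{k<l}|J_k|\,2^{-k-5}\Big).
\end{equation}

\begin{lemma}\label{lem:slalom}
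Assume $\SReg n$. Let $h$ be a total function on $\Nat$ whose graph is a $\Sigma^1_n$ class. Then there is a slalom $S$ with $h(k)\in S(k)$ for all $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fin} the finite sequences $h\rest k$ exist, and ``$u=h\rest k$'' is $\Sigma^1_n$. Let $A=\bigcup_kE_{k,h(k)}$. For $y\in A$ let $k(y)$ be the least $k$ with $y\in E_{k,h(k)}$. Let $R$ consist of the pairs $(x,y)$ of elements of $A$ with $k(x)\le k(y)$. This class is $\Sigma^1_n$, since membership is witnessed by an initial segment of $h$. Each $R^y$ is a clopen set of measure at most $\sum_k2^{-k-5}=1/16$.

By Lemma~\ref{lem:fubini} there is a closed set $C$ of measure at least $1/2$ that misses $A$. Put $S(k)=\{j:C\cap E_{k,j}=\emptyset\}$. This is an arithmetical definition. We have $h(k)\in S(k)$, and $|S(k)|\le2^{k+5}$ by \eqref{eq:ind}.
\end{proof}

\begin{lemma}\label{lem:pi11}
$\SReg2$ implies $\CA1$.
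\end{lemma}

\begin{proof}
Let $(T_i)$ be a sequence of subtrees of $\Nat^{<\Nat}$. Let $h(i,s)$ be $j+1$ for the least $j$ such that $s^\frown j$ lies on a path through $T_i$, and $0$ if there is no such $j$. The graph of $h$ is a Boolean combination of $\Sigma^1_1$ classes, and $h$ is total by Lemma~\ref{lem:fin}. By Lemma~\ref{lem:slalom} there is a function $g\ge h$.

Let $T_i'$ be the finitely branching tree of those $s\in T_i$ with $s(l)\le g(i,s\rest l)$ for all $l<|s|$. If $T_i$ has a path, then by $\Sigma^1_1$-induction $T_i'$ has nodes of every length that lie on paths through $T_i$. Conversely, if $T_i'$ is infinite, then it has a path by K\"onig's lemma. So $\{i:T_i\text{ has a path}\}$ is arithmetical in $g$ and $(T_i)$.
\end{proof}

\begin{lemma}\label{lem:slalomL}
Assume $\SReg2$. For every $a$ there is a slalom $S$ such that every $f\in\Nat^\Nat\cap L[a]$ satisfies $f(k)\in S(k)$ for almost all $k$.
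\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pi11} we may use \ref{L1}. Let $A_f$ be the null set of reals that lie in infinitely many $E_{k,f(k)}$. Let $A_\alpha$ be the union of the $A_f$ with $f\in L_\alpha[a]$, and let $A=\bigcup_\alpha A_\alpha$. Put $(x,y)\in R$ if $y\in A$ and $x\in A_\alpha$ for the least $\alpha$ with $y\in A_\alpha$. The class $R$ is $\Sigma^1_2$. Its sections are null, since each $L_\alpha[a]$ can be enumerated. Lemma~\ref{lem:fubini} gives a closed set $C$ of positive measure that misses $A$. After removing a null open set, we may assume that $C\cap[s]$ has positive measure whenever it is non-empty.

For such $s$ let $S_s(k)=\{j:C\cap[s]\cap E_{k,j}=\emptyset\}$. By \eqref{eq:ind} the series $\sum_k|S_s(k)|2^{-k}$ converges. So $|S_s(k)|\le2^k$ for almost all $k$. Let $S(k)$ be the union of those $S_s(k)$ for which $s$ is among the first $k$ strings, $[s]$ meets $C$, and $|S_s(k)|\le2^k$. This is a slalom.

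Let $f\in L[a]$. There is an $s$ with $[s]\cap C\neq\emptyset$ and $f(k)\in S_s(k)$ for almost all $k$. Otherwise we could build, by successive extensions, a point of $C\cap A_f$. Hence $f(k)\in S(k)$ for almost all $k$.
\end{proof}

Given a strictly increasing sequence $(r_k)$, call $d\subseteq\Nat$ \emph{thin for $(r_k)$} if $d$ has no element below $r_0$ and at most $4^{k+4}$ elements below $r_k$, for each $k$. A binary tree \emph{splits at level $i$} if it contains both successors of some string of length $i$. The next two lemmas are the combinatorial parts of \cite{Rai84} and \cite{Tal80}, in a form that needs neither choice nor a zero-one law.

\begin{lemma}\label{lem:trees}
Let $(r_k)$ be strictly increasing and let $S$ be a slalom. There are a set $d$, thin for $(r_k)$, and a sequence of binary trees $T_s$, indexed by the strings $s$ whose length is some $r_l$, with the following properties. Each $T_s$ splits only at levels in $d$. If $|s|=r_l$ and $u\supseteq s$ has length $r_k$, and if $u\rest r_j\in S(j)$ for $l<j\le k$, then $u\in T_s$.
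\end{lemma}

\begin{proof}
We may assume that $S(k)$ consists of strings of length $r_k$. Let $d$ be the set of all $i$ such that, for some $k\ge1$, we have $r_{k-1}\le i<r_k$ and two members of $S(k)$ first differ at $i$. A set of $p$ strings has fewer than $p$ positions of first difference, so $d$ is thin. Let $T_s$ consist of all initial segments of the strings $u$ described in the statement. If $T_s$ splits at level $i$, then $r_{k-1}\le i<r_k$ for some $k>l$. The two branches extend to members of $S(k)$ that first differ at $i$.
\end{proof}

\begin{lemma}\label{lem:rapid}
Let $F$ be a regular class of subsets of $\Nat$ that is closed under supersets. Suppose that for every strictly increasing $(r_k)$ some member of $F$ is thin for $(r_k)$. Then $F$ contains a set together with its complement.
\end{lemma}

\begin{proof}
We first show that $F$ meets every closed set $C$ of positive measure. Let $C_l$ be the clopen set determined by level $l$ of the tree of $C$. Choose $r_0<r_1<\cdots$ with
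\[
m(C_{r_k})-m(C)\le m(C)\cdot2^{-k-2}\cdot2^{-4^{k+5}},
\]
and let $d\in F$ be thin for $(r_k)$. Let $\nu$ be the measure on clopen sets for which the bits in $d$ are $1$ and the other bits are independent and fair. If a clopen set $B$ depends only on the bits below $r_{k+1}$, then $\nu(B)\le2^{4^{k+5}}m(B)$. Therefore
\[
\nu(C_{r_0})=m(C_{r_0})\ge m(C),\qquad \nu(C_{r_k}\setminus C_{r_{k+1}})\le m(C)\,2^{-k-2}.
\]
So $\nu(C_{r_k})>0$ for all $k$. By compactness $C$ contains a superset of $d$, and this set is in $F$.

Now choose $C\subseteq F\subseteq U$ with $m(U)-m(C)<1$. The complement of $U$ misses $F$, so it is null, and $m(C)>0$. The complements of the members of $C$ form a closed set of the same measure. This set meets $F$.
\end{proof}

\section{Games and models}\label{sec:mod}

\subsection{Parity games}
Here we work in $\CA1$. Let $\sys{Dom}$ say that for every $a$ some function eventually dominates all functions in $L[a]$.

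A \emph{parity game} is played on a subtree of $\Nat^{<\Nat}$. Each non-terminal node has a priority and belongs to player I or II, who chooses an immediate successor. Each terminal node is won by one of the players. Player I wins an infinite play if the largest priority that occurs infinitely often is even. A sequence of games has \emph{index $d$} if all its priorities lie in an interval of $d$ integers. Let $\sys D_d$ say that every sequence of games of index $d$ has a sequence of winning strategies.

An \emph{operator of index $d\ge1$} is given by a sequence $(G_k)$ of games of index $d$ in which a terminal node may carry a number $j$ instead of a winner. In the game $G_k[X]$ such a node is won by I exactly if $j\in X$. The operator is
\[
\Phi(X)=\{k:\text{I has a winning strategy in }G_k[X]\}.
\]
An \emph{operator of index $0$} is one defined by an arithmetical formula that is positive in $X$. All these operators are monotone.

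An \emph{iteration} of $\Phi$ is a prewellordering $\preceq$ of a set $Y\subseteq\Nat$ such that $\{k:k\preceq l\}=\Phi(Y_l)$ for all $l\in Y$, where $Y_l=\{k:k\prec l\}$. It is \emph{closed} if $\Phi(Y)=Y$. Of two iterations of $\Phi$, one is an initial segment of the other. This follows from comparability of well-orderings and arithmetical transfinite induction. Let $\sys C_d$ say that every operator of index $d$ has a closed iteration.

The statement $\sys C_0$ holds in $\CA1$. Indeed, every real lies in an admissible set, and by Gandy's theorem a positive arithmetical induction closes at the height of that set \cite[VI.2]{Bar75}. The statement $\sys D_1$ is determinacy for sequences of open games, which follows from $\sys C_0$ by the usual rank argument. The next lemma is the usual inductive step in the proof of parity determinacy.

\begin{lemma}\label{lem:gameA}
For $d\ge1$, $\sys D_d$ and $\sys C_d$ imply $\sys D_{d+1}$.
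\end{lemma}

\begin{proof}
Let $(H_i)$ have index $d+1$. By symmetry we may assume that the highest priority is odd. For a node $s$ of $H_i$, let $G_{(i,s)}$ be $H_i$ played from $s$ and stopped at the first later node $t$ of highest priority. This node carries the number $(i,t)$. Lowering the priority of $s$ if necessary, we get an operator of index $d$. Take a closed iteration of it, on a set $Y$.

By $\sys D_d$ we have winning strategies for I in all $G_k[Y_k]$ with $k\in Y$, and for II in all $G_k[Y]$ with $k\notin Y$. From a position in $Y$, player I concatenates his strategies. Each visit to the highest priority leads to a $\prec$-smaller position. So there is a last visit, and I wins. From a position outside $Y$, player II concatenates her strategies. Either the highest priority occurs infinitely often, or she wins the last subgame.
\end{proof}

\begin{lemma}\label{lem:gameB}
For $d\ge1$, $\sys{Dom}$, $\sys D_d$ and $\sys C_{d-1}$ imply $\sys C_d$.
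\end{lemma}

\begin{proof}
Let $\Phi$ be given by a sequence $(G_k)$ of index $d$ with code $a$. Let $g$ eventually dominate all functions in $L[a]$. We regard $g$ as a function on nodes. Let $P$ be the player favored by the lowest priority, and let $Q$ be the opponent.

We modify a game $G$ to a game $G^g$ as follows. First $P$ names a number $e$. From then on, $P$ may move from $t$ only to nodes $t^\frown j$ with $j\le\max(e,g(t))$, and loses if there is none. The play is divided into rounds. A round ends when it reaches a node that is terminal or is not of lowest priority. At the start of each round $Q$ names a deadline, and $P$ wins at once if the round lasts longer.

If $d\ge2$, every infinite play of $G^g$ visits infinitely many nodes that are not of lowest priority. So we may give the second lowest priority to the nodes of lowest priority and to the auxiliary nodes. If $d=1$, there is only one round. Then $Q$ wins $G^g$ if for every $e$ some finite tree is a winning strategy against the restricted moves of $P$. Otherwise $P$ wins by staying at nodes that have no such tree. This condition is arithmetical. In both cases
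\[
\Phi^g(X)=\{k:\text{I has a winning strategy in }G_k[X]^g\}
\]
is an operator of index $d-1$. We claim that
\begin{equation}\label{eq:agree}
\Phi^g(X)=\Phi(X)\quad\text{for all }X\in L[a].
\end{equation}
By $\sys D_d$ the game $G=G_k[X]$ is determined. Suppose that $Q$ wins it. Then $Q$ follows the same strategy in $G^g$. The possible continuations within a round form a finitely branching tree. This tree has no path, since a path would be won by $P$. So it is finite, and $Q$ can name a safe deadline. Suppose that $P$ wins $G$. By \ref{L2}, $P$ has a winning strategy in $L[a]$. It is bounded by $\max(e,g)$ for some $e$, so it also wins $G^g$. This proves \eqref{eq:agree}.

By $\sys C_{d-1}$, the operator $\Phi^g$ has a closed iteration $\preceq$ on a set $Y$. By $\sys D_d$, the sets $\Phi(Y_l)$ for $l\in Y$ exist as a sequence, together with witnessing strategies. If $\Phi(Y_l)\ne\Phi^g(Y_l)$ for some $l$, let $Z=Y_l$ for a $\preceq$-least such $l$. Otherwise let $Z=Y$. The restriction of $\preceq$ to $Z$ is an iteration of $\Phi$, and $Z\subseteq\Phi(Z)$ by monotonicity. We show that it is closed.

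Suppose that $k^*\in\Phi(Z)\setminus Z$. Placing $\Phi(Z)\setminus Z$ on top gives a longer iteration of $\Phi$. So there is an iteration of $\Phi$ whose field contains $k^*$, together with winning strategies witnessing all its equations. This statement is $\Sigma^1_2$ in $a$, and by \ref{L2} it has a witness in $L[a]$. By uniqueness of iterations, $Z$ is the set of predecessors of $k^*$ in that witness. Thus $Z\in L[a]$, and \eqref{eq:agree} gives $\Phi^g(Z)=\Phi(Z)\neq Z$. This contradicts the choice of $l$ in the first case, and $\Phi^g(Y)=Y$ in the second.
\end{proof}

\subsection{Amoeba forcing over $\CA2$}
A \emph{null $G_\delta$ set} is coded by a sequence of open sets $V_k$ with $m(V_k)\le2^{-k}$. A \emph{ranking} of a tree $T$ into a well-ordering $W$ is a map $T\to W$ that strictly decreases along extension.

\begin{proposition}\label{pro:amoeba}
Let $M$ be a countable model of $\CA2$, and let $\varepsilon$ be a positive rational of $M$. There is a countable model $M'\supseteq M$ of $\CA2$, with the same first order part, such that:
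\begin{enumerate}[label=(\alph*)]
\item\label{am1} $\Sigma^1_2$ formulas with parameters in $M$ are absolute between $M$ and $M'$;
\item\label{am2} every well-ordering of $M'$ embeds, in $M'$, into a well-ordering of $M$;
\item\label{am3} one open set in $M'$ of measure at most $\varepsilon$ covers all null $G_\delta$ sets coded in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are the sets $p\in M$ of binary strings that code open sets of measure $m(p)<\varepsilon$. A condition $q$ extends $p$ if $p\subseteq q$. Let $G$ be a filter that meets all dense classes definable over $M$.

\emph{Step 1: countable predense subsets.} Let $(D_n)$ be a uniformly $\Sigma^1_2$ sequence of classes of conditions in $M$. For each $n$, each clopen $c$ and each rational $\eta>0$, choose a $p\in D_n$ with $m(p\mathbin\triangle c)<\eta$ if there is one. This uses $\Sigma^1_2$-comprehension and $\Sigma^1_2$-choice, and witnesses for $p\in D_n$ can be chosen at the same time. Let $A_n\subseteq D_n$ be the countable set of chosen conditions.

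If $q$ extends $p\in D_n$, then some $p'\in A_n$ satisfies $m(p\mathbin\triangle p')<\varepsilon-m(q)$. So $q\cup p'$ is a condition. It follows that $G$ meets $D_n$ if and only if it meets $A_n$.

\emph{Step 2: the model.} A \emph{name} $\tau$ is a sequence of pairs $(\tau_{n,0},\tau_{n,1})$ of countable sets of conditions such that $\tau_{n,0}\cup\tau_{n,1}$ is predense and the members of $\tau_{n,0}$ are incompatible with those of $\tau_{n,1}$. Being a name is $\Pi^1_1$. The sets of $M'$ are the sets $\tau^G=\{n:G\text{ meets }\tau_{n,1}\}$. Clearly $M\subseteq M'$, and a sequence of names in $M$ can be joined into one name.

For $D_n$ and $A_n$ as in Step~1, apply Step~1 again to the classes of conditions incompatible with all members of $A_n$. This completes $(A_n)$ to a name. Hence
\begin{equation}\label{eq:star}
\{n:G\text{ meets }D_n\}\in M'.
\end{equation}

Say that $q$ \emph{decides} a binary string $u$ if $q$ extends a member of $\tau_{i,u(i)}$ for each $i<|u|$. Say that $q$ \emph{admits} $u$ if some extension of $q$ decides $u$. Both relations are arithmetical, since the extension can be taken to be the union of $q$ with finitely many members of $\tau$. By arithmetical induction, the conditions deciding a string of any given length are dense. So all initial segments of $\tau^G$ are coded in $M$, and $M'$ satisfies the induction axiom. A $\Sigma^0_1$ statement about $\tau^G$ holds if and only if some condition in $G$ decides a string witnessing it. By \eqref{eq:star}, $M'$ satisfies $\Sigma^0_1$-comprehension and hence $\ACA$.

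\emph{Step 3: forcing.} Write a $\Pi^0_2$ statement about $\tau^G$ as $\forall i\,\exists l\,\theta(i,\tau^G\rest l)$, where $\theta$ is arithmetical with parameters in $M$. Say that $q$ \emph{forces} it if, for every $i$, every extension of $q$ admits some $u$ with $\theta(i,u)$. This relation is $\Pi^1_1$. A condition that does not force the statement has an extension which, for some $i$, admits no such $u$. By genericity, the statement holds if and only if some $q\in G$ forces it.

Every well-ordering $W$ of $M$ remains one in $M'$. For suppose that $q$ forces $\tau^G$ to be a non-empty subset of $W$ without a least element. Then the set of $w$ for which $q$ is compatible with a member of $\tau_{w,1}$ is such a subset in $M$. By means of Kleene--Brouwer orderings it follows that $\Pi^1_1$ formulas are absolute between $M$ and $M'$.

\emph{Step 4: rankings.} We show that every well-founded tree $T=\tau^G$ of $M'$ has a ranking in $M'$ into a well-ordering of $M$. For a string $t$ let $T^t=\{t'\in T:t'\supseteq t\}$. Let $D_t$ be the class of all $q$ for which there are a well-ordering $W$ and a name $\rho$ such that $q$ forces ``$\rho^G$ is the graph of a ranking of $T^t$ into $W$''. The statement forced is $\Pi^0_2$, so $D_t$ is $\Sigma^1_2$.

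Choose the sets $A_t$, with witnesses, as in Step~1. Let $W^*\in M$ be the sum of all the well-orderings chosen. By \eqref{eq:star} and $\ACA$, the model $M'$ contains the set $R=\{t:G\text{ meets }D_t\}$ and a sequence of rankings of the trees $T^t$, $t\in R$, into $W^*$. If all immediate successors of $t$ are in $R$, these rankings combine to a ranking of $T^t$ into $W^*+1$. Then $t\in R$ by Step~3. All strings outside $T$ are in $R$. So if the root were not in $R$, the complement of $R$ would be a non-empty subtree of $T$ without terminal nodes, and $T$ would have a path.

\emph{Step 5: conclusion.} A $\Sigma^1_2$ formula has the normal form ``there is a $Y$ such that $T(n,X,Y)$ is well-founded''. By Steps 3 and~4, it holds in $M'$ of $n$ and $X=\tau^G$ exactly if $G$ meets the following class. A condition $q$ is in it if, for some well-ordering $W$ and some names $\sigma,\rho$, it forces that $\rho^G$ ranks $T(n,\tau^G,\sigma^G)$ into $W$. This class is uniformly $\Sigma^1_2$, so \eqref{eq:star} gives $\CA2$ in $M'$.

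For fixed $W$, the existence of $Y$ and a ranking into $W$ is $\Sigma^1_1$. This gives \ref{am1}. For \ref{am2}, rank the tree of descending sequences of the given well-ordering, and map each element to the least rank of a sequence ending in it.

For \ref{am3}, take $U=\bigcup G$, which is in $M'$ by \eqref{eq:star}. Every finite part of $U$ is contained in a condition that decides it, so $m(U)\le\varepsilon$. If $(V_k)\in M$ codes a null $G_\delta$ set, then the conditions containing some $V_k$ are dense.
\end{proof}

\subsection{Collapsing a model of Zermelo set theory}\label{sec:collapse}
Let $N$ be a countable model of $\KLZ$, not necessarily well-founded. By the power set axiom every cardinal of $N$ has a successor. For uncountable successor cardinals $\theta$, the set $L_\theta$ satisfies $\sys{ZFC}$ without power set. So $N$ supports the usual theory of set forcing. The recursions on names take place inside some $L_\theta$, and the forcing relation extends to arbitrary formulas by the usual clauses. By separation, every definable class of conditions is a set. Thus the truth lemma holds for all formulas, and generic extensions satisfy $\sys Z$ and choice.

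We use two further standard facts \cite[Chapters 15 and~16]{Jec03}. A two-step generic extension is a generic extension. If $H\in N[G]$ is generic over $N$ for a poset in $N$, then $N[G]$ is a generic extension of $N[H]$. The proofs involve only a few power sets of the posets concerned, so they can be carried out in some $L_\theta$.

Choose, externally, a sequence $(\kappa_i)$ of infinite cardinals that is cofinal in $N$. Let $N_0=N$, and let $N_{i+1}$ be a generic extension of $N_i$ by $\mathrm{Col}(\omega,\kappa_i)$. Every set in some $N_i$ becomes countable in a later $N_j$. Let $M$ be the structure for second order arithmetic whose numbers are those of $N$ and whose sets are the subsets of $\omega$ in $\bigcup_iN_i$.

Let $\mathcal F$ be the family of all generic extensions $N[H]$ with $H\in\bigcup_iN_i$. It has two properties:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $W\in\mathcal F$, then $N_j$ is a generic extension of $W$ for all large $j$.
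\item\label{F2} If $W\in\mathcal F$ and $p$ is an element of a poset in $W$, then there is a $W$-generic filter $H\ni p$ with $W[H]\in\mathcal F$.
\end{enumerate}
The second holds because the power set of the poset in $W$ is countable in some $N_j$.

\begin{lemma}\label{lem:star}
For every second order formula $\varphi$ there is a formula $\varphi^*$ of set theory such that, for all $W\in\mathcal F$ and all parameters in $W$, we have $M\models\varphi$ if and only if $W\models\varphi^*$.
\end{lemma}

\begin{proof}
The translation fixes atomic formulas and commutes with connectives and number quantifiers. Let $(\exists Y\varphi)^*$ say that some condition in some poset forces $\exists Y\subseteq\omega\,\varphi^*$. If $M\models\varphi(Y)$, choose $j$ as in \ref{F1} with $Y\in N_j$. By induction $N_j\models\varphi^*(Y)$, so a condition in $W$ forces the existence of such a $Y$. The converse follows from \ref{F2} and the induction hypothesis for $W[H]$.
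\end{proof}

\begin{proposition}\label{pro:truss}
$M$ satisfies $\ACA+\Reg$, and every $\Sigma^1_2$ sentence true in $N$ is true in $M$.
\end{proposition}

\begin{proof}
Clearly $M\models\ACA$. A well-founded tree of $N$ has a rank function into the ordinals, so it has no path in any $N_i$. This gives the last claim.

Let $A=\{x:\varphi(x)\}$ have parameters in $N_i$, and let $\varepsilon>0$. By separation in $N_i$, the Boolean value of $\varphi^*(\dot x)$ in the measure algebra exists, where $\dot x$ names the random real. Choose in $N_i$ a Borel set $B$ representing it, and a closed $C$ and an open $U$ with $C\subseteq B\subseteq U$ and $m(U)-m(C)<\varepsilon$.

In some $N_j$ there are only countably many null $G_\delta$ sets coded in $N_i$. So $M$ has an open set $V$ of measure less than $\varepsilon$ that covers them all. Every $x\in M$ outside $V$ is random over $N_i$, and $N_i[x]\in\mathcal F$. By Lemma~\ref{lem:star}, such an $x$ is in $A$ exactly if $N_i[x]\models\varphi^*(x)$, that is, exactly if $x\in B$. Hence $C\setminus V\subseteq A\subseteq U\cup V$, and the measures of these two sets differ by less than $3\varepsilon$.
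\end{proof}

\subsection{Type structures}
The next lemma is a form of Hunter's conservation theorem \cite{Hun08}. We include a proof because we need the description of the type $2$ objects.

\begin{lemma}\label{lem:types}
Every model $M$ of $\sys Z_2$ is the second order part of a model of $\ZO$ in which every type $2$ object is definable over $M$ with parameters. If $M$ satisfies the scheme of countable choice, this model satisfies $\sys{QF\text{-}AC}^{0,1}$.
\end{lemma}

\begin{proof}
Let $R$ be the set of functions on the numbers of $M$ that are coded in $M$. For each type $\rho$ we define a set $M_\rho$ and a collection $P_\rho$ of maps $R\to M_\rho$. The set $M_0$ is the first order part of $M$, and $P_0$ consists of the definable maps. The collection $P_{\tau(\rho)}$ consists of the maps $p$ from $R$ to functions $M_\rho\to M_\tau$ such that
\[
\big(x\mapsto p(e(x))(q(x))\big)\in P_\tau\quad\text{for all definable }e\colon R\to R\text{ and all }q\in P_\rho .
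\]
A function belongs to $M_{\tau(\rho)}$ if the constant map with this value belongs to $P_{\tau(\rho)}$.

By induction on types, $P_\rho$ contains the constant maps into $M_\rho$ and is closed under precomposition with definable maps, and its members take values in $M_\rho$. By induction on terms, substituting members of the collections $P_\rho$ for the free variables of a $\lambda$-term gives a member of such a collection. So we have an extensional type structure that is closed under $\lambda$-abstraction.

Using comprehension and pairing, we see that $M_1=R$ and that $M_2$ consists of the definable functions. Likewise $p\in P_2$ exactly if $p(x)(y)$ is a definable function of $(x,y)$. The recursor $R_0$ and the functional $\exists^3$ send definable families to definable families, so they belong to the structure. Finally, every quantifier-free formula with parameters in the structure and free variables of type $0$ or $1$ defines a definable relation. This gives induction, $\sys{QF\text{-}AC}^{1,0}$ (take least witnesses), and the last claim.
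\end{proof}

\section{The proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:ca}]
Let $D$ be a $\Sigma^1_n$ class of numbers. By Lemma~\ref{lem:fin}, the initial segments $D\rest l$ of its characteristic function exist. By the same lemma, ``$u=D\rest|u|$'' is the conjunction of a $\Sigma^1_n$ and a $\Pi^1_n$ formula, and hence is $\Sigma^1_{n+1}$.

Let $F$ be the class of all $b\subseteq\Nat$ for which there is a binary tree $T$ that splits only at levels in $b$ and satisfies
\[
\forall u\,(u=D\rest|u|\rightarrow u\in T).
\]
The class $F$ is $\Sigma^1_{n+2}$ and closed under supersets.

Let $(r_k)$ be strictly increasing. The total function $k\mapsto D\rest r_k$ has a $\Sigma^1_{n+1}$ graph. By Lemma~\ref{lem:slalom} there is a slalom $S$ with $D\rest r_k\in S(k)$ for all $k$. Take $d$ and $(T_s)$ from Lemma~\ref{lem:trees}. For $s=D\rest r_0$, the tree $T_s$ witnesses $d\in F$.

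By Lemma~\ref{lem:rapid}, $F$ contains a set and its complement. Let $T$ and $T'$ be witnessing trees. The tree $T\cap T'$ splits at no level, so $D\rest l$ is its only node of length $l$. Hence $i\in D$ if and only if $T\cap T'$ has a node $u$ with $u(i)=1$. So $D$ is a set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
\ref{l3}: By Lemma~\ref{lem:pi11} we have $\CA1$. Fix $a$. Let $F$ be the class of all $b\subseteq\Nat$ for which there is a sequence of binary trees, each splitting only at levels in $b$, such that every $x\in2^\Nat\cap L[a]$ is a path through one of them. By \ref{L1}, $F$ is $\Sigma^1_3$.

Given $(r_k)$, apply Lemma~\ref{lem:slalomL} to the join of $a$ and $(r_k)$. We get a slalom $S$ such that every $x\in2^\Nat\cap L[a]$ satisfies $x\rest r_k\in S(k)$ for almost all $k$. By Lemma~\ref{lem:trees}, some member of $F$ is thin for $(r_k)$. By Lemma~\ref{lem:rapid}, $F$ contains a set and its complement. Let $(T_i)$ and $(T'_j)$ be the witnesses. No tree $T_i\cap T'_j$ splits. So the infinite ones give a sequence $(y_i)$ that contains all reals of $L[a]$.

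If $\psi$ is $\Pi^1_1$ in $a$, then by \ref{L2} the formula $\exists Y\psi(n,Y)$ is equivalent to $\exists i\,\psi(n,y_i)$. So $\CA2$ follows from $\CA1$.

Now let $\gamma$ be an infinite ordinal, and let $a$ code $\gamma$. Add up those $y_i$ that are well-orderings, and add one. The resulting ordinal $\kappa$ is not countable in $L[a]$. So no function in $L$ maps $\gamma$ onto $\kappa$. By \ref{L3}, the set $\{y\in L_\kappa:y\subseteq L_\gamma\}$ is the power set of $L_\gamma$ in $L$. Thus $L$ satisfies the power set axiom. By \ref{L3} again, $L$ satisfies $\Delta_0$-collection.

Consider the statement that there is a sequence $X_0=\omega,X_1,\dots,X_n$ in $L$ in which each $X_{i+1}$ is the power set of $X_i$ in $L$. It is $\Sigma_2$, hence $\Sigma^1_3$. By Lemma~\ref{lem:fin} it holds for all $n$. Such a sequence is a countable $\omega$-model of $(n+1)$-st order arithmetic, because every subset of $X_i$ definable over it is constructible. Therefore $\sys Z_\omega$ is consistent.

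\medskip\noindent
\ref{l1}: Let $M_0$ be a countable model of $\CA2$. List its positive rationals as $\varepsilon_0,\varepsilon_1,\dots$, each infinitely often. Obtain $M_{i+1}$ from $M_i$ and $\varepsilon_i$ by Proposition~\ref{pro:amoeba}, and let $M_\infty$ be the union. By \ref{am1}, $\Sigma^1_2$ formulas are absolute between each $M_i$ and $M_\infty$. So $M_\infty\models\CA2$, and $\Sigma^1_3$ sentences true in $M_0$ remain true. It remains to show $M_\infty\models\SReg2$.

We first note that the usual proof of capacitability goes through in $\CA2$. Let $B=\{x:\exists z\in\Nat^\Nat\,\pi(x,z)\}$ have outer measure greater than $q$, where $\pi$ is $\Pi^0_1$. For a string $u$, let $B_u$ be the class obtained by requiring $z(i)\le u(i)$ for $i<|u|$. The outer measures of the $B_u$ exist as a sequence, since having an open cover of measure below a given rational is $\Sigma^1_2$. Outer measure is continuous along increasing unions of such classes, since $\Sigma^1_2$-choice provides the covers used in the standard proof. So there is an $h$ such that every $B_{h\rest l}$ has outer measure greater than $q$. The closed set $\{x:\exists z\le h\,\pi(x,z)\}$ is a decreasing intersection of clopen sets containing the $B_{h\rest l}$. Hence it has measure at least $q$.

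Let $A=\{x:\exists Y\,(T(x,Y)\text{ is well-founded})\}$ be a $\Sigma^1_2$ class of $M_\infty$, with parameters in $M_i$. For a well-ordering $W$ let $\pi_W(x,z)$ be the $\Pi^0_1$ formula saying that $z$ codes a set $Y$ and a ranking of $T(x,Y)$ into $W$. Put
\[
B(W)=\{x:\exists z\,\pi_W(x,z)\},\qquad K(W,h)=\{x:\exists z\le h\ \pi_W(x,z)\}.
\]
By \ref{am2}, in $M_\infty$ the class $A$ is the union of the $B(W)$ with $W\in M_i$.

Work in $M_i$. By $\Sigma^1_2$-comprehension, the measures of finite unions of sets $K(W,h)$ have a supremum. By $\Sigma^1_2$-choice, it is attained by the union $K$ of a sequence of such sets. For each $W$, the $\Sigma^1_1$ class $B(W)\setminus K$ has outer measure $0$. Otherwise capacitability would give a closed set of positive measure that is disjoint from $K$ and contained in some $K(W,h)$, contradicting the choice of $K$. So $B(W)\setminus K$ is contained in a null $G_\delta$ set coded in $M_i$.

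This inclusion is $\Pi^1_1$, so it persists to $M_\infty$. There $K\subseteq A$, and by \ref{am3} the class $A\setminus K$ has open covers of arbitrarily small measure. The set $K$ is a coded union of closed sets, so it is regular. Therefore $A$ is regular.

\medskip\noindent
\ref{l2}: By Lemmas \ref{lem:pi11} and~\ref{lem:slalomL}, $\SReg2$ implies $\CA1$ and $\sys{Dom}$. Starting from $\sys C_0$ and $\sys D_1$, Lemmas \ref{lem:gameA} and~\ref{lem:gameB} give $\sys D_d$ for every standard $d$.

For every finite Boolean combination of $\Sigma^0_2$ sets there is a decreasing chain $A_1\supseteq\dots\supseteq A_d$ of $\Pi^0_2$ sets such that $x$ belongs to the combination exactly if the number of $j$ with $x\in A_j$ is even. Write $A_j$ as the set of reals with infinitely many initial segments in a set $B_j$. Give a node $t$ as its priority the largest $j$ with $t\in B_j$, or $0$ if there is none. This turns the game into a parity game of index $d+1$. So Theorem~\ref{thm:hm} shows that $\ACA+\SReg2$ proves all $\Pi^1_1$ theorems of $\CA2$. The converse follows from \ref{l1}.
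\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:z}]
\ref{z1}: Work in $\ACA+\Reg$. We have $\sys Z_2$ by Theorem~\ref{thm:ca}. We show that $L\models\KLZ$. Power set and $\Delta_0$-collection were verified in the proof of Theorem~\ref{thm:levels}\ref{l3}. Apart from separation, the remaining axioms are immediate.

Let $y=\{u\in L_\gamma:L\models\varphi(u)\}$, where $\varphi$ has parameters in $L_\gamma$. Take a finite list of formulas that contains $\varphi$, is closed under subformulas, and is large enough for the condensation lemma. By comprehension, every non-empty definable subclass of $L$ has a $<_L$-least element. So the formulas in the list have definable Skolem functions in $L$. By induction, every Skolem term with constants from $L_\gamma$ has a value.

Since $L_\gamma$ is countable, these terms are coded by numbers. By comprehension, the relations of equality and membership between their values are sets. The resulting structure is extensional and well-founded. It therefore collapses to some $L_\beta$, and the collapse fixes $L_\gamma$ pointwise. Then $y$ is definable over $L_\beta$, so $y\in L$.

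Thus every $\Pi^1_2$ theorem of $\KLZ$ holds in $L$, and by \ref{L2} it is true. Conversely, suppose that $\KLZ$ does not prove a $\Pi^1_2$ sentence. Take a countable model $N$ of $\KLZ$ in which it fails. By Proposition~\ref{pro:truss}, it fails in a model of $\ACA+\Reg$.

\medskip\noindent
\ref{z2}: In $\ZO+\lreg$ every projective class is a set. By $\sigma$-additivity, $\lambda$ agrees with $m$ on open and closed sets. Applying $\lreg$ to a set and to its complement shows that the set is regular. So this theory proves $\ACA+\Reg$.

Conversely, let $M\models\ACA+\Reg$. By Theorem~\ref{thm:ca} and Lemma~\ref{lem:types}, $M$ is the second order part of a model of $\ZO$ in which all sets of reals are regular. In this model let $\lambda(X)$ be the infimum of the measures of the open supersets of $X$. This functional is definable by a term in $\exists^3$. By regularity it is finitely additive, and it agrees with $m$ on open and closed sets.

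It remains to prove $\sigma$-additivity, without using choice. Let $(X_i)$ be pairwise disjoint, and let $Y_n=\bigcup_{i\ge n}X_i$. Then $\lambda(Y_0)=\sum_{i<n}\lambda(X_i)+\lambda(Y_n)$. Given $\eta>0$, let $n$ be so large that $\sum_{i\ge n}\lambda(X_i)\le\eta^2$. Put
\[
R=\{(x,y):x\in X_i\text{ and }y\in X_j\text{ for some }i,j\text{ with }n\le i\le j\}.
\]
Each section $R^y$ is a finite union of sets $X_i$ with $i\ge n$, so $\lambda(R^y)\le\eta^2$. By Lemma~\ref{lem:fubini}, $\lambda(Y_n)\le2\eta$. Hence $\lambda(Y_0)=\sum_i\lambda(X_i)$, and $\lreg$ holds.

The last statement of the theorem now follows from Theorem~\ref{thm:mathias}.
\end{proof}

\section{Extension: countable choice}\label{sec:choice}

In the interpretation above, regularity supplies both the power set axiom and separation. Replacement is supplied by countable choice. This gives the following higher order form of the equiconsistency in \cite{DKM07}, and it shows that the gap between Theorem~\ref{thm:z} and that result is due to choice alone.

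\begin{theorem}
The theories $\ZO+\lreg+\sys{QF\text{-}AC}^{0,1}$ and $\sys{ZFC}$ prove the same $\Pi^1_2$ sentences.
\end{theorem}

\begin{proof}
With $\exists^3$, the axiom $\sys{QF\text{-}AC}^{0,1}$ gives countable choice for all second order formulas. Consider a function that is definable in $L$ on a constructible set. Its domain is countable. So we can choose, for each argument, a well-ordering whose type bounds the level of the value in $L$. The sum of these well-orderings bounds the range. Thus $L\models\sys{ZFC}$, and \ref{L2} gives one direction.

For the other direction, carry out the construction of Section~\ref{sec:collapse} over a countable model $N$ of $\sys{ZFC}+V=L$. By Shoenfield's theorem, $N$ can be chosen to falsify any given $\Pi^1_2$ sentence that $\sys{ZFC}$ does not prove.

Suppose that $M\models\forall n\,\exists Y\varphi(n,Y)$, with parameters in $N_i$. By Lemma~\ref{lem:star}, and by collection and choice in $N_i$, there are sequences in $N_i$ of posets $P_n$, conditions $p_n$ and names $\dot Y_n$ with $p_n\Vdash\varphi^*(n,\dot Y_n)$. In some $N_j$, the union of the power sets of the $P_n$ in $N_i$ is countable. So $N_j$ contains a sequence of $N_i$-generic filters $H_n\ni p_n$. By Lemma~\ref{lem:star}, the sequence $(\dot Y_n^{H_n})_n$ is a choice sequence in $M$. Thus $M$ satisfies countable choice. Lemma~\ref{lem:types} and the proof of Theorem~\ref{thm:z}\ref{z2} complete the argument.
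\end{proof}

\end{document}
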